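\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Checking Parameter That Certifies Equilibrium in the Simulated Annealing Method Applied to the $\pm J$ Spin Glass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a checking parameter for simulated annealing of the $\pm J$ Ising spin glass model. The system is cooled, the sign of one bond is reversed, and the system is heated again. The parameter compares the pseudo work of this heating with that of an independent cooling. If the interaction strengths $a_j$ satisfy $\beta a_j\le 1/4$ and $\sum_j(\beta a_j)^6\le 1/16$, we prove that the largest deviation of the parameter from unity along the schedule determines the largest disorder-averaged distance from equilibrium, within a factor proportional to the number of bonds. The condition holds at every fixed temperature for large $\pm J$ Sherrington--Kirkpatrick and $p$-spin models, and for all graphs of mean degree much larger than $\sqrt N$ with the usual normalization. Polynomially many runs therefore certify equilibrium, also in the spin glass phase, without an exact sample or a known partition function. In that phase of the Sherrington--Kirkpatrick model, the earlier parameter based on the Jarzynski equality needs exponentially many runs for every schedule. For the infinite-range model, a uniform field of any strength is also treated. The proof rests on a size-independent spectral gap for the distribution of the bonds given a spin configuration.
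\end{abstract}

\maketitle

\section{Introduction}

Spin glass models are standard examples of systems that are hard to equilibrate. In the simulated annealing method \cite{KGV} the temperature is lowered gradually, and one must then decide whether it was lowered slowly enough. The difficulty is that every run may miss the same valley of the free energy. The measured quantities then look stationary and reproducible although they are wrong.

Yamaguchi \cite{Y} proposed to decide this question with the Jarzynski equality \cite{J,C}. His checking parameter $D$ is the exponential average of the pseudo work over runs and disorder, divided by its analytical value. An estimate $D\sim1$ is read as equilibrium, and $D\sim0$ as trapping. However, the exact value of $D$ is one for every schedule, so all deviations are sampling errors. Such errors are large when rare events dominate an average \cite{CD}. We show in \S\ref{sec:4} that rare realizations of the bonds can drive the estimate to zero even for perfect annealing.

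In this article we replace $D$ by the mean of a bounded quantity and prove the property intended in Ref.~\cite{Y}: the parameter stays close to one if and only if the annealing stays close to equilibrium. The constants depend on the model, but not on the dynamics or on the length of the run. For densely connected $\pm J$ models, including the Sherrington--Kirkpatrick (SK) model \cite{SK}, they are polynomial in the size at every temperature.

There are several previous approaches. The identity between the energy and the link overlap used by Katzgraber, Palassini and Young \cite{KPY} remains a standard test \cite{Chilin}. It is derived as a necessary condition, and it needs Gaussian bonds. Bidirectional Monte Carlo \cite{GGA,GAR} compares forward and reverse annealing runs, as we do, and gives a rigorous error bound. However, its reverse run must start from an exact equilibrium sample. For the SK model at high temperature, annealing can be proved to converge without any test; see, for example, Ref.~\cite{HLY}. For general Markov chains, diagnosing convergence is computationally hard \cite{BBM}. We know of no earlier test that certifies equilibrium of a $\pm J$ model in its spin glass phase with polynomially many runs.

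The proof uses the distribution of the bonds conditioned on a spin configuration. For Gaussian bonds this distribution is strongly log-concave. That observation, together with the use of spin-flip symmetry to remove the conditioning, appears in recent work on equilibrium properties \cite{AL,ALMP}. Boursier and Mourrat \cite{BM} treat a uniform field by fixing the magnetization, and we borrow this device. For $\pm J$ bonds the distribution lives on a hypercube, where the Brascamp--Lieb inequality used in those works does not apply. We prove a substitute by the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. The new step is a choice of weights for which the curvature term is a thermal covariance matrix, up to an error of sixth order in the interactions.

The parameter is defined and the theorems are stated in \S\ref{sec:2}. They are proved in \S\ref{sec:3}. Particular models and the comparison with $D$ are treated in \S\ref{sec:4}, and \S\ref{sec:5} contains concluding remarks.

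\section{A Checking Parameter} \label{sec:2}

We consider $N$ spins $S_i=\pm1$ and $N_B\ge1$ bonds. Each bond $j$ is a set of sites, and $\phi_j(S)$ is the product of the spins on it. The Hamiltonian is
\begin{equation}
 {\cal H}_x(S)=-\sum_{j=1}^{N_B}a_jx_j\phi_j(S).
\end{equation}
The strengths $a_j>0$ are fixed, and the signs $x_j=\pm1$ are independent and uniform. We write $[\;]_R$ for the average over $x$, and $x^j$ for $x$ with the sign $x_j$ reversed. We put $A=\sum_ja_j$, so that $|{\cal H}_x|\le A$.

The configurations range over a set $\Omega$, for which we allow two cases.
\begin{itemize}
\item[(I)] The bonds are arbitrary and $\Omega=\{\pm1\}^N$. The symmetries are the gauge transformations $S_i\to\sigma_iS_i$, $x_j\to\phi_j(\sigma)x_j$.
\item[(II)] The bonds are all pairs of sites, their strengths are equal, and $\Omega$ consists of the configurations with a given magnetization. The symmetries are the permutations of the sites, acting on $S$ and $x$ together.
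\end{itemize}
In both cases the symmetries preserve the energy and the distribution of $x$, and they can map any element of $\Omega$ to any other.

An annealing schedule is a sequence $0=\beta_0\le\beta_1\le\dots\le\beta_\tau=\beta$. Let $\pi_t^x(S)=e^{-\beta_t{\cal H}_x(S)}/Z_t(x)$ be the Gibbs distribution on $\Omega$. At time $t$ we use a transition matrix $P_t^x$. We assume only that it satisfies detailed balance for $\pi_t^x$, and that it is unchanged when a symmetry is applied to $x$ and to both configurations. The Glauber and Metropolis dynamics are examples in case (I). The Metropolis exchange of two randomly chosen spins is an example in case (II). We omit $x$ and $t$ when they are fixed.

A \emph{cooling run} draws $S^0$ uniformly from $\Omega$, and then $S^s$ from $P_s(S^{s-1},\cdot)$ for $s=1,\dots,t$. Let $Q_t$ be the distribution of the path $\omega=(S^0,\dots,S^t)$, and $q_t$ that of $S^t$. A \emph{heating run} starts from a given $S^t$ and draws $S^{s-1}$ from $P_s(S^s,\cdot)$ for $s=t,\dots,1$. Let $\Pi_t$ be the distribution of its path when $S^t$ is drawn from $\pi_t$. For either kind of path, the pseudo work and its dissipated part are
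\begin{equation}
 \Upsilon_t=\sum_{s=0}^{t-1}(\beta_{s+1}-\beta_s){\cal H}_x(S^s),
 \qquad \Sigma_t=\Upsilon_t+\ln\frac{Z_t}{Z_0}.
\end{equation}
Detailed balance gives the known relation \cite{C,Neal}
\begin{equation}
 \frac{\Pi_t(\omega)}{Q_t(\omega)}
 =\prod_{s=0}^{t-1}\frac{\pi_{s+1}(S^s)}{\pi_s(S^s)}=e^{-\Sigma_t(\omega)}.
 \label{eq:crooks}
\end{equation}
We write $\nu(f)$ for the mean of $f$ under a distribution $\nu$. Summing Eq.~(\ref{eq:crooks}) against $Q_t$ gives the Jarzynski equality $Q_t(e^{-\Sigma_t})=1$, which holds for every schedule.

We measure the distance from equilibrium by
\begin{equation}
 \delta_t=\bigl[\,\|Q_t-\Pi_t\|\,\bigr]_R,
\end{equation}
where $\|\cdot\|$ is the total variation distance. The following lemma relates it to the error of the spin distribution.

\begin{lemma}\label{lem:delta}
Let $d_t=[\,\|q_t-\pi_t\|\,]_R$, $d=\max_td_t$ and $\eta=\max_t(\beta_{t+1}-\beta_t)$. Then
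\[
 d_t\le\delta_t\le\sqrt{A\beta\,(d+A\eta/4)}.
\]
\end{lemma}

We now define the checking parameter. One \emph{trial} at time $t$ consists of three runs.
\begin{enumerate}
\item Draw $x$, and choose a bond $j$ uniformly. Cool with the signs $x$ up to time $t$.
\item From the configuration obtained, heat with the signs $x^j$. Call the pseudo work of this run $\Upsilon'$.
\item Independently, cool with the signs $x^j$ up to time $t$. Call its pseudo work $\Upsilon$.
\end{enumerate}
Both pseudo works are evaluated with ${\cal H}_{x^j}$. With an overbar for the average over $j$ and the runs, we set
\begin{equation}
 D^*_t\equiv\Bigl[\,\overline{e^{-|\Upsilon-\Upsilon'|}}\,\Bigr]_R .
\end{equation}

The parameter is evaluated at \emph{checkpoints} $0=t_0<t_1<\dots<t_n=\tau$, chosen so that
\begin{equation}
 \beta_{t_{l+1}}-\beta_{t_l}\le\frac1{8A}. \label{eq:grid}
\end{equation}
If $\eta\le1/(16A)$, this is possible with $n\le16A\beta+1$. A coarser schedule can be subdivided by steps whose transition matrix is the identity, which changes neither the runs nor their pseudo works. We put
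\begin{equation}
 \Delta=\max_l\,(1-D^*_{t_l}),\qquad \delta=\max_l\,\delta_{t_l}.
\end{equation}

The relation between $\Delta$ and $\delta$ involves one static property of the model. For fixed $t$ and $S\in\Omega$, the equilibrium distribution of the signs given $S$ is
\begin{equation}
 \mu(x)=\mu_{t,S}(x)\propto\frac{\exp\{\sum_jK_jx_j\phi_j(S)\}}{Z_t(x)},
 \qquad K_j=\beta_ta_j. \label{eq:mu}
\end{equation}
For a function $g$ of $x$, let $\nabla_jg(x)=g(x^j)-g(x)$, and define
\begin{equation}
 c_j(x)=\sqrt{\frac{\mu(x^j)}{\mu(x)}},\qquad
 {\cal E}(g)=\frac12\sum_j\mu\bigl(c_j(\nabla_jg)^2\bigr).
\end{equation}
We say that the model has \emph{gap at least $\lambda$} if ${\cal E}(g)\ge\lambda\Var_\mu(g)$ for all $g$, $t$ and $S$. This gap concerns reversals of bonds. It does not involve the spin dynamics, which may be arbitrarily slow.

\begin{theorem}\label{thm:1}
Let $\rho\ge\exp(2\beta\max_ja_j)$, and suppose that the model has gap at least $\lambda$, where $0<\lambda\le1/\rho$. Then, for every schedule and dynamics as above,
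\begin{equation}
 \frac{\Delta}{1+4\rho^2}\le\delta\le\frac{15\rho N_B}{2\lambda}\,\Delta .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose that
\begin{equation}
 \beta\max_ja_j\le\frac14,\qquad \sum_j(\beta a_j)^6\le\frac1{16}. \label{eq:cond}
\end{equation}
Then the model has gap at least $e^{-1/2}$, and
\begin{equation}
 \frac{\Delta}{12}\le\delta\le21N_B\,\Delta. \label{eq:main}
\end{equation}
\end{theorem}

Since each trial gives a number in $[0,1]$, Eq.~(\ref{eq:main}) leads to a test with a controlled number of runs.

\begin{corollary}\label{cor}
Assume Eq.~(\ref{eq:cond}), and let $0<\epsilon,\alpha<1$. At each of $t_1,\dots,t_n$, perform
\[
 M\ge252\,N_B\,\epsilon^{-1}\ln(n/\alpha)
\]
independent trials. Accept the schedule if every sample mean is at least $1-\epsilon/(42N_B)$.
\begin{itemize}
\item[(a)] If $\delta>\epsilon$, the schedule is accepted with probability at most $\alpha$.
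\item[(b)] If $\delta\le\epsilon/(1008N_B)$, it is accepted with probability at least $1-\alpha$.
\end{itemize}
\end{corollary}

By Lemma~\ref{lem:delta}, part (a) applies whenever the final spin distribution has mean error larger than $\epsilon$. Part (b) applies to every sufficiently fine schedule whose spin distribution follows the Gibbs distribution with sufficiently small error. The required smallness is inverse polynomial in $N_B$, $A$, $\beta$ and $1/\epsilon$.

\section{The Detection of Equilibrium} \label{sec:3}

We first compare the cooling and heating runs. Secondly, we prove Theorem~\ref{thm:1}. The idea is that, when $D^*_t$ is close to one, the gap forces the runs to capture either almost all or almost none of the equilibrium weight, and continuity in the temperature excludes the second possibility. Thirdly, we estimate the gap.

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
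The first inequality holds because $q_t$ and $\pi_t$ are marginals of $Q_t$ and $\Pi_t$. For the second, put $\eta_s=\beta_{s+1}-\beta_s$. The variance of the energy is at most $A^2$, so
\[
 \ln Z_{s+1}-\ln Z_s\le-\eta_s\pi_s({\cal H})+\tfrac12A^2\eta_s^2.
\]
Also $q_s({\cal H})-\pi_s({\cal H})\le2A\|q_s-\pi_s\|$. Summation gives
$[Q_t(\Sigma_t)]_R\le2A\beta d+A^2\beta\eta/2$.
By Eq.~(\ref{eq:crooks}), $Q_t(\Sigma_t)$ is the relative entropy of $Q_t$ with respect to $\Pi_t$. The Pinsker and Jensen inequalities give $\delta_t^2\le[Q_t(\Sigma_t)]_R/2$.
\end{proof}

Fix $t$. Let $g_x(S)\in[0,1]$ be the mean of $e^{-|\Upsilon-\Upsilon'|}$ for a heating run from $S$ and an independent cooling run, both with the signs $x$. Then
\begin{equation}
 1-D^*_t=\frac1{N_B}\sum_j\Bigl[\sum_Sq^x_t(S)\bigl(1-g_{x^j}(S)\bigr)\Bigr]_R. \label{eq:Dg}
\end{equation}
We also use the quantity
\begin{equation}
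 u_t=1-[\pi^x_t(g_x)]_R,
\end{equation}
which cannot be measured directly, since it refers to the true Gibbs distribution.

\begin{lemma}\label{lem:g}
For all $x$ and $S$, we have $\pi^x_t(S)g_x(S)\le q^x_t(S)$. Moreover, $\delta_t\le u_t\le4\delta_t$.
\end{lemma}

\begin{proof}
Fix $x$. For a path $\omega'$, let
\[
 \gamma(\omega')=\sum_\omega Q(\omega)\,e^{-|\Sigma(\omega)-\Sigma(\omega')|}.
\]
Differences of $\Sigma$ equal differences of $\Upsilon$. Hence $\pi(S)g_x(S)$ is the sum of $\Pi(\omega')\gamma(\omega')$ over the paths with $S^t=S$.

We have $\gamma\le1$. The Jarzynski equality also gives
$\gamma(\omega')\le e^{\Sigma(\omega')}Q(e^{-\Sigma})=e^{\Sigma(\omega')}$.
By Eq.~(\ref{eq:crooks}),
\begin{equation}
 \Pi(\omega')\gamma(\omega')\le\min\{\Pi(\omega'),Q(\omega')\}.
\end{equation}
Summing over the paths with $S^t=S$ proves the first claim. Summing over all paths and averaging over $x$ gives $1-u_t\le1-\delta_t$.

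For the upper bound, put $f=1-e^{-|\Sigma|}$. By Eq.~(\ref{eq:crooks}), $f=|Q-\Pi|/\max\{Q,\Pi\}$ on the common support of $Q$ and $\Pi$. Thus $Q(f)$ and $\Pi(f)$ are each at most $2\|Q-\Pi\|$. Since
$1-e^{-|\Sigma(\omega)-\Sigma(\omega')|}\le f(\omega)+f(\omega')$,
we obtain $u_t\le4\delta_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Reversing one sign changes both $e^{-\beta_t{\cal H}}$ and $Z_t$ by a factor of at most $\rho$. Therefore
\begin{equation}
 \pi^x_t\le\rho^2\pi^{x^j}_t,\qquad \rho^{-1}\le c_j\le\rho. \label{eq:ratio}
\end{equation}
In Eq.~(\ref{eq:Dg}), replacing $q_t^x$ by $\pi_t^x$ costs at most $\delta_t$. Since $x^j$ has the same distribution as $x$, Eq.~(\ref{eq:ratio}) and Lemma~\ref{lem:g} give
\[
 1-D^*_t\le\delta_t+\rho^2u_t\le(1+4\rho^2)\delta_t.
\]
This is the lower bound on $\delta$.

For the upper bound, fix $S$, take $\mu=\mu_{t,S}$, and regard $g(x)=g_x(S)$ as a function of $x$. The operator ${\cal L}=\sum_jc_j\nabla_j$ is self-adjoint for $\mu$, and ${\cal E}(g)=-\mu(g\,{\cal L}g)$. Hence
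\begin{align}
 \sum_j\sum_x\mu(x)c_j(x)g(x)\bigl(1-g(x^j)\bigr)
 &={\cal E}(g)+\sum_j\mu\bigl(c_j\,g(1-g)\bigr)\nonumber\\
 &\ge\lambda\Var_\mu(g)+\lambda\,\mu\bigl(g(1-g)\bigr)\nonumber\\
 &=\lambda\,\mu(g)\bigl(1-\mu(g)\bigr), \label{eq:flow}
\end{align}
where we used $c_j\ge1/\rho\ge\lambda$.

By the symmetry, neither $[\pi^x_t(S)]_R$ nor $[\pi^x_t(S)g_x(S)]_R$ depends on $S$. Consequently
\[
 \mu(x)=2^{-N_B}|\Omega|\,\pi^x_t(S),\qquad \mu(g)=1-u_t
\]
for every $S$. We average Eq.~(\ref{eq:flow}) uniformly over $S$. Then $c_j\le\rho$, Lemma~\ref{lem:g} and Eq.~(\ref{eq:Dg}) give
\begin{align}
 \lambda\,u_t(1-u_t)
 &\le\rho\sum_j\Bigl[\sum_S\pi^x_t(S)g_x(S)\bigl(1-g_{x^j}(S)\bigr)\Bigr]_R\nonumber\\
 &\le\rho N_B\,(1-D^*_t). \label{eq:dich}
\end{align}

It remains to exclude values of $u_t$ near one. By Eq.~(\ref{eq:crooks}), $1-u_t$ is the mean of
\[
 \exp\bigl\{-\Sigma_t(\omega')-|\Upsilon_t(\omega)-\Upsilon_t(\omega')|\bigr\}
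\]
over $x$ and two independent \emph{cooling} runs $\omega,\omega'$. The same two runs serve for all $t$. When the inverse temperature increases by $b$, each pseudo work and $\ln Z_t$ change by at most $Ab$. The exponent thus changes by at most $4Ab$. By Eq.~(\ref{eq:grid}),
\begin{equation}
 1-u_{t_{l+1}}\ge e^{-1/2}(1-u_{t_l}). \label{eq:cont}
\end{equation}

Put $\Lambda=\rho N_B/\lambda$. If $\Lambda\Delta>2/15$, the desired bound follows from $\delta\le1$. Suppose that $\Lambda\Delta\le2/15$. We have $u_0=0$. If $u_{t_l}\le1/3$, then Eq.~(\ref{eq:cont}) gives $1-u_{t_{l+1}}\ge\frac23e^{-1/2}>\frac25$, and Eq.~(\ref{eq:dich}) gives
\[
 u_{t_{l+1}}\le\tfrac52\Lambda\Delta\le\tfrac13.
\]
By induction, $\delta_{t_l}\le u_{t_l}\le\frac52\Lambda\Delta$ for all $l$.
\end{proof}

We now estimate the gap. The factor $1/Z_t(x)$ in Eq.~(\ref{eq:mu}) couples the signs through the thermal covariances of the $\phi_j$. Their sum over all bonds can be large at low temperature, so we cannot treat this interaction as a small perturbation. We use instead that a covariance matrix is positive semidefinite.

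\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $t$ and $S$, and write $Z=Z_t$. The numbers $K_j$ satisfy $K_j\le1/4$ and $\sum_jK_j^6\le1/16$. For $j\ne k$, let $x^{jk}=(x^j)^k$, and define
\begin{equation}
 y_{jk}(x)=\frac14\ln\frac{\mu(x^j)\mu(x^k)}{\mu(x)\mu(x^{jk})}
 =\frac14\ln\frac{Z(x)Z(x^{jk})}{Z(x^j)Z(x^k)}.
\end{equation}
We need two properties of $y_{jk}$.

First, extend $Z$ to real $x$. The derivative $\partial_j\partial_k\ln Z$ is $K_jK_k$ times a covariance of two $\pm1$ variables. Up to sign, $4y_{jk}$ is its integral over $[-1,1]^2$. Hence
\begin{equation}
 |y_{jk}|\le K_jK_k\le\tfrac1{16}. \label{eq:y}
\end{equation}

Secondly, let $\langle\;\rangle$ be the average under $\pi^x_t$, and put
\[
 v_j=\frac{e^{-2K_jx_j\phi_j}}{\langle e^{-2K_jx_j\phi_j}\rangle},
 \qquad C_{jk}=\langle v_jv_k\rangle-1.
\]
The matrix $C$ is the covariance matrix of the $v_j$, so it is positive semidefinite. Since $Z(x^j)/Z(x)=\langle e^{-2K_jx_j\phi_j}\rangle$, and likewise for two reversals,
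\begin{equation}
 C_{jk}=e^{4y_{jk}}-1\qquad(j\ne k). \label{eq:C}
\end{equation}
With $z=x_j\langle\phi_j\rangle$, the diagonal entries satisfy
\begin{equation}
 C_{jj}=\frac{(1-z^2)\sinh^22K_j}{(\cosh2K_j-z\sinh2K_j)^2}\le\sinh^22K_j<0.28, \label{eq:diag}
\end{equation}
because the denominator equals $1-z^2+(\sinh2K_j-z\cosh2K_j)^2$.

Now let $g$ be any function of $x$, and put $\zeta_j=c_j\nabla_jg$. Then
\begin{equation}
 \mu\bigl(({\cal L}g)^2\bigr)=\sum_j\mu(\zeta_j^2)+\sum_{j\ne k}\mu(\zeta_j\zeta_k). \label{eq:L2}
\end{equation}
For $j\ne k$ we introduce the weight
\begin{align}
 w_{jk}(x)&=\{\mu(x)\mu(x^j)\mu(x^k)\mu(x^{jk})\}^{1/4}\bigl(1-\tfrac52y_{jk}^2\bigr)\nonumber\\
 &=\mu(x)\,c_j(x)c_k(x)\,e^{-y_{jk}}\bigl(1-\tfrac52y_{jk}^2\bigr).
\end{align}
It is positive by Eq.~(\ref{eq:y}). It does not depend on $x_j$ or $x_k$, because reversing either of them only changes the sign of $y_{jk}$.

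With the other signs fixed, write $g=b_0+b_1x_j+b_2x_k+b_3x_jx_k$. The sum of $\nabla_jg\,\nabla_kg$ over the four values of $(x_j,x_k)$ is $16b_3^2$. Therefore
\[
 \sum_xw_{jk}(x)\,\nabla_jg(x)\,\nabla_kg(x)\ge0.
\]
Subtracting these sums from Eq.~(\ref{eq:L2}), we obtain
\begin{equation}
 \mu\bigl(({\cal L}g)^2\bigr)\ge
 \mu\Bigl(\sum_j\zeta_j^2+\sum_{j\ne k}\psi(y_{jk})\zeta_j\zeta_k\Bigr), \label{eq:boch}
\end{equation}
where $\psi(y)=1-e^{-y}(1-\frac52y^2)$.

The coefficient $5/2$ makes $\psi(y)$ agree with $(e^{4y}-1)/4$ to second order: both equal $y+2y^2+O(y^3)$. Their difference $r(y)=(e^{4y}-1)/4-\psi(y)$ has
\[
 r'''(y)=16e^{4y}+e^{-y}\bigl(14-15y+\tfrac52y^2\bigr).
\]
For $|y|\le1/16$, the two terms are positive and smaller than $21$ and $17$, respectively. Taylor's theorem gives $|r(y)|\le\frac{13}2|y|^3$. By Eq.~(\ref{eq:y}) and the Cauchy--Schwarz inequality,
\[
 \Bigl|\sum_{j\ne k}r(y_{jk})\zeta_j\zeta_k\Bigr|
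 \le\frac{13}2\Bigl(\sum_jK_j^3|\zeta_j|\Bigr)^2\le\frac{13}{32}\sum_j\zeta_j^2.
\]
The positivity of $C$ and Eq.~(\ref{eq:diag}) give
\[
 \frac14\sum_{j\ne k}C_{jk}\zeta_j\zeta_k\ge-\frac14\sum_jC_{jj}\zeta_j^2\ge-0.07\sum_j\zeta_j^2.
\]
By Eq.~(\ref{eq:C}), $\psi(y_{jk})=C_{jk}/4-r(y_{jk})$. We insert the two bounds into Eq.~(\ref{eq:boch}). Since $1-0.07-13/32>1/2$ and $c_j\ge e^{-1/2}$,
\begin{equation}
 \mu\bigl(({\cal L}g)^2\bigr)\ge\frac12\sum_j\mu\bigl(c_j^2(\nabla_jg)^2\bigr)\ge e^{-1/2}\,{\cal E}(g).
\end{equation}
For an eigenfunction of $-{\cal L}$ with eigenvalue $\kappa>0$, this reads $\kappa^2\ge e^{-1/2}\kappa$. Only the constants have eigenvalue zero, so the gap is at least $e^{-1/2}$.

Finally, Theorem~\ref{thm:1} with $\rho=e^{1/2}$ and $\lambda=e^{-1/2}$ gives Eq.~(\ref{eq:main}), because $1+4e<12$ and $15e/2<21$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
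Put $\theta=\epsilon/(21N_B)$. We apply the Chernoff bounds to the variables $1-e^{-|\Upsilon-\Upsilon'|}\in[0,1]$. The schedule is accepted when all their sample means are at most $\theta/2$.

In case (a), Eq.~(\ref{eq:main}) shows that the true mean exceeds $\theta$ at some checkpoint. The sample mean there is at most $\theta/2$ with probability at most $e^{-M\theta/8}\le\alpha$.

In case (b), every true mean is at most $\theta/4$. Some sample mean exceeds $\theta/2$ with probability at most $ne^{-M\theta/12}\le\alpha$.
\end{proof}

\section{The Results for Spin Glass Models} \label{sec:4}

We begin with the $\pm J$ SK model, for which $a_j=N^{-1/2}$ and $N_B=N(N-1)/2$. Equation~(\ref{eq:cond}) holds as soon as
\[
 N\ge\max\{16\beta^2,\,8\beta^6\}.
\]
Thus every fixed temperature is covered for large $N$, and $\beta$ may even grow like $N^{1/6}$. Since $A\le N^{3/2}/2$, the test of Corollary~\ref{cor} uses
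\begin{equation}
 3nM=O\bigl(N^{7/2}\epsilon^{-1}\ln(N/\alpha)\bigr) \label{eq:runs}
\end{equation}
runs at fixed $\beta$. None is longer than the annealing run being checked.

More generally, take any graph or hypergraph with equal strengths, normalized by $a_j^2=N/(2N_B)$. Equation~(\ref{eq:cond}) holds when
\[
 N_B\ge\max\{8\beta^2N,\ \sqrt2\,\beta^3N^{3/2}\}.
\]
This includes the $p$-spin models, the balanced bipartite model, and every graph whose mean degree is much larger than $\sqrt N$.

We next compare Eq.~(\ref{eq:runs}) with the parameter of Ref.~\cite{Y}. In case (I), with $Z=Z_\tau$, that parameter is the mean of $2^Ne^{-\Upsilon_\tau}/[Z]_R$. Let $\widehat D$ be its sample mean over $M$ runs. Several runs may share a realization of the bonds.

\begin{proposition}\label{prop}
Let $\Gamma=\ln[Z]_R-[\ln Z]_R$ and $V=\sum_j(\beta a_j)^2$, with $\beta>0$. For every schedule and dynamics,
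\[
 \Pr\bigl(\widehat D>e^{-\Gamma/4}\bigr)\le Me^{-\Gamma^2/(8V)}+e^{-\Gamma/4}.
\]
\end{proposition}

\begin{proof}
Reversing $x_j$ changes $\ln Z$ by at most $2\beta a_j$. By the bounded differences inequality \cite{McD}, a realization has $\ln Z>[\ln Z]_R+\Gamma/2$ with probability at most $e^{-\Gamma^2/(8V)}$. Suppose that none of the realizations used has this property. Given $x$, the mean of $2^Ne^{-\Upsilon_\tau}/[Z]_R$ is $Z/[Z]_R$. The conditional mean of $\widehat D$ is therefore at most $e^{-\Gamma/2}$, and Markov's inequality completes the proof.
\end{proof}

For the Gaussian SK model, Guerra's bound \cite{G} states that, for every $q\in[0,1]$,
\[
 \limsup_{N\to\infty}\frac{[\ln Z]_R}N\le\ln2+{\rm E}\ln\cosh(\beta\sqrt q\,\xi)+\frac{\beta^2}4(1-q)^2,
\]
where $\xi$ is a standard Gaussian variable. The $\pm J$ model has the same limiting free energy \cite{CH}. For small $q$ the right-hand side is
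\[
 \ln2+\frac{\beta^2}4-\frac{\beta^2(\beta^2-1)}4q^2+O(q^3),
\]
whereas $N^{-1}\ln[Z]_R\to\ln2+\beta^2/4$. For every $\beta>1$ and large $N$, it follows that $\Gamma$ is at least a positive constant times $N$. Also $V\le\beta^2N/2$. By Proposition~\ref{prop}, there is $c>0$ such that $\widehat D\to0$ in probability whenever $M\le e^{cN}$, however slow the annealing is. Throughout the spin glass phase, the present parameter thus reduces the number of runs from exponential to polynomial.

We now add to the SK Hamiltonian a term $U(\sum_iS_i)$. A uniform field is $U(m)=-hm$, and a ferromagnetic interaction is $U(m)=-J_0m^2/(2N)$. Such a term breaks the gauge symmetry, but it is constant on each set $\Omega_m$ of configurations with magnetization $m$. We make one independent cooling run of type (II) in each of these $N+1$ sets, with the same bonds. We then output the final configuration of run $m$ with probability proportional to
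\[
 |\Omega_m|\exp\{-\beta U(m)-\Upsilon^{(m)}\}.
\]

\begin{proposition}
For every $x$ and $U$, the total variation distance between this output and the Gibbs distribution of ${\cal H}_x+U$ is at most $\sum_m\|Q^{(m)}_\tau-\Pi^{(m)}_\tau\|$.
\end{proposition}

\begin{proof}
Let $p_m$ be the Gibbs probability of $\Omega_m$, and put $X=\sum_mp_me^{-\Sigma^{(m)}}$. The joint distribution of the runs and the selected index is $X^{-1}p_me^{-\Sigma^{(m)}}\prod_{m'}Q^{(m')}$. If the factor $X^{-1}$ is removed, Eq.~(\ref{eq:crooks}) shows that we obtain a probability distribution whose output is exactly Gibbsian. The distance between the two is
\[
 \tfrac12\,\overline{|X-1|}\le\sum_mp_m\,\tfrac12\,\overline{|e^{-\Sigma^{(m)}}-1|}
 =\sum_mp_m\|Q^{(m)}_\tau-\Pi^{(m)}_\tau\|. \qedhere
\]
\end{proof}

We apply Corollary~\ref{cor} in each $\Omega_m$, with $\epsilon$ and $\alpha$ divided by $N+1$. This certifies the procedure for all $h$ and $J_0$ at once, again with polynomially many runs. Acceptance requires the annealing to succeed at every magnetization.

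Lastly, consider the periodic cubic lattice of even side $L\ge4$ with $a_j=J$, which is the model simulated in Ref.~\cite{Y}. Fix the signs on $N/4$ plaquettes with disjoint sites, and average $Z/[Z]_R$ over the other signs. The result is a product of independent factors $1\pm\tanh^4\beta J$. Jensen's inequality then gives
\[
 \Gamma\ge-\frac N8\ln(1-\tanh^8\beta J).
\]
By Proposition~\ref{prop}, at any fixed temperature $\widehat D$ tends to zero unless at least $e^{cL^3}$ runs are used, for some $c>0$.

Equation~(\ref{eq:cond}) fails on this lattice for large $L$, but Theorem~\ref{thm:1} still applies. The standard cutwidth argument \cite{BKMP} gives a weaker bound on the gap. Order the bonds layer by layer. For each $k$, deleting $O(L^2)$ bonds leaves no site shared by a bond $j\le k$ and a bond $j>k$. Hence $\ln\mu(x)$ is within $W=O(\beta JL^2)$ of a function of $x_{\le k}$ plus a function of $x_{>k}$, and
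\[
 \mu(x)\mu(x')\le e^{4W}\mu(x'_{\le k},x_{>k})\,\mu(x_{\le k},x'_{>k}).
\]
In $\Var_\mu(g)=\frac12\sum_{x,x'}\mu(x)\mu(x')(g(x)-g(x'))^2$, we change $x$ into $x'$ one sign at a time. The Cauchy--Schwarz inequality gives
\[
 \Var_\mu(g)\le\frac{N_B}2e^{4W}\sum_k\mu\bigl((\nabla_kg)^2\bigr)\le N_B\,\rho\,e^{4W}{\cal E}(g).
\]
At fixed temperature and accuracy, the argument of Corollary~\ref{cor} then needs $e^{O(L^2)}$ runs. This is fewer than $D$ needs, but it is of the same order as the cost of a transfer-matrix calculation.

\section{Concluding Remarks} \label{sec:5}

We constructed a checking parameter from cooling, reversing one bond and heating. Under Eq.~(\ref{eq:cond}), its deviation from unity bounds the distance from equilibrium from above and from below. For the $\pm J$ SK model and other densely connected models, polynomially many runs certify an annealing schedule at every fixed temperature. In particular, the test excludes valleys of appreciable equilibrium weight that no run has visited.

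The guarantee concerns the average over the disorder. By Markov's inequality, $\delta\le\epsilon$ implies that the final spin distribution has error at most $\sqrt\epsilon$ for all but a fraction $\sqrt\epsilon$ of the realizations. It does not certify one prescribed realization. It also does not assert that a short schedule exists. Our results are analytical, and we have not studied the parameter by simulation.

For lattices of fixed coordination number, we have not obtained a polynomial number of runs. By Theorem~\ref{thm:1}, it would suffice to prove an inverse-polynomial gap for the static distribution (\ref{eq:mu}). We leave this question open for the cubic lattice.

\end{document}
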